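\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\spe}{\mathfrak{spe}}
\newcommand{\as}{\mathfrak{as}}
\newcommand{\q}{\mathfrak q}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\tk}{\mathfrak{tk}}
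\newcommand{\cE}{\mathcal E}
\newcommand{\st}{\mathit{st}}
\newcommand{\Gl}{\mathit{Gl}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Small tensor generators without semisimplicity]{Small tensor generators of\\ non-semisimple super Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"amer and Weissauer described the Tannaka super groups of semisimple tensor categories with a generator whose symmetric or alternating square is simple up to a trivial summand. We remove the semisimplicity assumption and the restriction on the super dimension, and we allow any number of trivial composition factors. The resulting list covers all affine algebraic super groups with non-zero odd part, connected or not. As an application we obtain a super version of Larsen's alternative.
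\end{abstract}

\maketitle

\section{Introduction}

We study algebraic super groups with a faithful irreducible representation whose symmetric or alternating square has only one non-trivial composition factor. The ground field $k$ is algebraically closed of characteristic zero. By Deligne's theorem \cite{De}, a finitely generated symmetric tensor category of moderate growth is a category of representations of an affine algebraic super group $G$. One would like to recognize $G$ from the tensor square of a generator.

For semisimple categories this was done by Kr\"amer and Weissauer \cite[th.~1.1]{KW}, after work of Magaard, Malle and Tiep \cite{MMT} and of Guralnick and Tiep \cite{GT} on ordinary groups. Semisimplicity is a severe restriction for a super group. It already excludes $\Gl(m|n)$, and the only Lie super algebra with an odd part in the table of \cite{KW} is $\osp(1|2n)$. Here we make no assumption on $G$.

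\medskip

Write $\Pi$ for the parity flip, $|V|$ for the ordinary dimension of a super vector space, and $T_+V=S^2V$, $T_-V=\Lambda^2V$. We call an irreducible representation $V$ of $G$ {\em $\epsilon$-small} if there is a character $\chi$ of $G$ such that all factors but at most one in a composition series of $T_\epsilon V$ are isomorphic to $\chi$ or $\Pi\chi$. We call $V$ {\em mixed} if $V_\ev\neq0\neq V_\od$, and {\em pure} otherwise. If $V$ is faithful and pure, then $G$ is an ordinary reductive group and $\chi$ occurs at most once. Up to scalar matrices this is the situation of \cite{KW}. So it remains to treat mixed representations.

\medskip

Some notation is needed. An irreducible module has {\em type} Q if it has an odd automorphism, and {\em type} M otherwise. For a non-degenerate quadratic space $E$, placed in odd degree, $\Delta(E)$ denotes an irreducible graded module of the Clifford algebra $Cl(E)$. The Lie super algebra $k\oplus E\subset Cl(E)$ is called a {\em Heisenberg algebra}. If $\fk$ is an ordinary simple Lie algebra and $\fk\xi$ is an odd copy of it with the Killing form, the {\em Takiff algebra}
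\[ \tk(\fk)\;=\;\fk\ltimes(k\oplus\fk\xi)\;\subset\;Cl(\fk\xi) \]
acts on $\Delta(\fk\xi)$. We write $\st$ for standard representations, $\Lambda(n)$ for the Grassmann algebra on $\xi_1,\dots,\xi_n$, and $\as$ for Sergeev's central extension of $\spe(4)$. The Kac module of $\gl(2|n)$ induced from the even line of weight $(0,0\,|\,t,\dots,t)$ is $K(t)$, and the irreducible $\sq(n)$-module of highest weight $\lambda$ is $L(\lambda)$. Finally $N(\s)$ is the normalizer in $\Gl(V)$ of a subalgebra $\s\subseteq\gl(V)$.

\begin{thm}\label{thm:main}
Let $G$ be an affine algebraic super group with Lie super algebra $\g$, and let $V$ be a faithful mixed $\epsilon$-small representation. After replacing $(V,\epsilon)$ by $(\Pi V,-\epsilon)$ if necessary, we are in one of the following cases.
\begin{enumerate}
\item[(a)] There is a $G$-stable ideal $\s\subseteq\g$ such that $(\s,V)$ or $(\s,V^*)$ is isomorphic to a pair in table~\ref{tab} with a label in column $\epsilon$.
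\smallskip
\item[(b)] We have $\epsilon=-1$, and $G$ interchanges two commuting ideals $\s_1\cong\s_2$ of $\g$ for which $V\cong U\boxtimes U$. Here $(\s_1,U)$ is a pair of type {\rm M} with two labels $\star$ in table~\ref{tab}.
\smallskip
\item[(c)] The group $G$ normalizes a sum $\f=\e+\s_1+\dots+\s_t$ of commuting subalgebras, $t\geq0$, which generates $\End(V)$. Here $\e$ is a Heisenberg algebra, possibly equal to $k$. Each $\s_i$ is an ideal of $\g$ and forms, with the irreducible constituents of $V|_{\s_i}$, one of the pairs
\begin{gather*}
(\fsl(n|n),\st)\ \ (n\geq2),\qquad (\sq(n),\st)\ \ (n\geq3),\\
(\sq(3),L(c+1,c,c-1))\ \ (3c^2=1),\qquad
(\tk(\fk),\Delta(\fk\xi))\ \ (\fk=\fsl_2,\fsl_3).
\end{gather*}
\item[(d)] The dimension of $V$ is $2|2$. Either $\g\subseteq k\oplus\pe(2)$, or $\epsilon=-1$ and $\g$ acts on $V=\Lambda(2)$ by differential operators of order at most one.
\end{enumerate}
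Conversely, for all subalgebras $\s$, $\s_1+\s_2$ and $\f$ as in {\rm (a), (b)} and {\rm (c)}, the representation $V$ of the normalizer is $\epsilon$-small. In case {\rm (c)} both of its squares are irreducible.
\end{thm}

\begin{table}[ht]
\small
\[
\begin{array}{|l|l|l|c|c|}\hline
\s & V & \text{conditions} & \epsilon=+1 & \epsilon=-1\\ \hline
\fsl(m|n) & \st & m\geq2,\ n\geq1 & \star & \star\\
 & S^2\st,\ \Lambda^2\st & m\geq2,\ n\geq1 & & \star\\
\fsl(2|1) & K(t) & t\neq0,-1 & & \star\\
\fsl(2|2) & K(t) & t\neq0,\pm1 & & \star\\
\fsl(n|n) & S_{(2,2)}\st & n\geq3 & & \star\\
\psl(n|n) & \text{adjoint} & n\geq2 & \circ & \\ \hline
\osp(m|2n) & \st & m,n\geq1 & \circ & \star\\
\osp(2|4) & k^{6|4} & & & \star\\
\osp(3|2) & k^{4|4} & & & \circ\\
D(2,1;2) & k^{6|4} & & & \circ\\
D(2,1;\zeta) & \text{adjoint} & \zeta^2+\zeta+1=0 & \circ & \\ \hline
\spe(n) & \st & n\geq3 & \circ & \circ\\
\as & k^{4|4} & & \star & \star\\ \hline
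\sq(n) & \st,\ L(2,1,0,\dots,0) & n\geq3 & \star & \star\\
\sq(3) & L(c+1,c,c-1) & 2c\neq0,\pm1 & \star & \star\\
\sq(4) & L(c+\frac32,c+\frac12,c-\frac12,c-\frac32) & 4c^2=5 & \star & \star\\ \hline
W(3) & \Lambda(3)/k & & \star & \\
S(4) & \Lambda^{\leq3}(4)/k & & \circ & \\ \hline
\tk(\fk) & \Delta(\fk\xi) & \mathrm{rank}(\fk)\leq2 & \star & \star\\ \hline
\end{array}
\]
\caption{Small representations of $N(\s)$. We put $\star$ if $T_\epsilon V$ is irreducible for $N(\s)$, and $\circ$ if it also has one-dimensional factors. The modules $k^{a|b}$ are specified in sections \ref{sec:lie} and \ref{sec:basic}.}
\label{tab}
\end{table}

Case (c) plays the role of the extraspecial case in \cite{KW}. For a given $G$ with $\f\subseteq\g$, lemma~\ref{lem:spin} shows that smallness is equivalent to the irreducibility of an ordinary group on a half-spin module. We do not enumerate these ordinary groups, and we add nothing on the finite groups of the pure case. Both alternatives in (d) occur, for $\spe(2)$ and for the algebra of all operators of order at most one. Section~\ref{sec:appl} shows that only classical series survive when the super dimension has absolute value at least three.

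\medskip

We follow the plan of \cite{KW} and first reduce to the quasisimple case. The induced, tensor and Heisenberg structures met on the way are those in Shchepochkina's description of maximal linear Lie super algebras \cite{Sh}. The index computation of \cite{KW} needs an invariant form and non-zero super dimensions, so we replace it by two other arguments. One is restriction to centralizers of cocharacters. The other turns a small square into a graded simple Lie super algebra by the construction of Faulkner and Kostant \cite{Fa,Ko2}; for ordinary Lie algebras compare Landsberg and Manivel \cite{LM}. The two adjoint entries reflect the decomposition of the symmetric square of the adjoint representation studied by Vogel \cite{Vo}.

\medskip

Modules are finite-dimensional and graded, morphisms are even, and commutation is meant in the super sense. A module is {\em large} if its ordinary dimension exceeds one. Since $S^2\Pi V\cong\Lambda^2V$, from now on we take $\epsilon=-1$ and simply say {\em small}.

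\section{Clifford theory and induced modules}\label{sec:cliff}

A {\em linear pair} $G=(G_\ev,\g)$ consists of a subalgebra $\g\subseteq\gl(V)$ containing the scalars and a group $G_\ev$ of even automorphisms of $V$ normalizing $\g$. Its submodules in a tensor space are the subspaces stable under both. After adjoining the scalars, which does not affect smallness, an algebraic super group gives a linear pair with the same submodules \cite{Ma}.

\begin{lem}\label{lem:basic}
Let $\n$ be an ideal of $\g$ and $M$ an irreducible $\g$-module.
\begin{enumerate}
\item[(i)] All composition factors of $M|_\n$ are isomorphic up to parity. Hence if $\n$ is $G$-stable, the $\n$-composition factors of an irreducible $G$-module are $G_\ev$-conjugate up to parity.
\item[(ii)] If $\n_\ev$ acts nilpotently on $M$, then $\n M=0$.
\item[(iii)] An even operator on a space $U$ which is nilpotent on $T_\epsilon U$ is nilpotent on $U$, unless $U$ is pure, $|U|\leq2$, and $T_\epsilon U$ is the ordinary exterior square.
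\item[(iv)] If $M$ is mixed, both $S^2M$ and $\Lambda^2M$ have a large composition factor.
\end{enumerate}
\end{lem}

{\em Proof.} If $U\subseteq M$ is an irreducible $\n$-submodule, the PBW filtration generated by $U$ has subquotients which are quotients of $S^j(\g/\n)\otimes U$. This gives (i). In (ii) the $\n$-invariants are non-zero by Engel's theorem, and they form a submodule. Part (iii) is seen on eigenvalues. For (iv), the ideal $[\g,\g]$ acts non-trivially on $M$ and kills all one-dimensional modules, so (ii) and (iii) apply. \qed

\begin{lem}\label{lem:conn}
If $V$ is mixed and small, then the following condition holds:
\begin{enumerate}
\item[(S)] $V$ is mixed and irreducible over $\g$, and a $G$-composition series of $\Lambda^2V$ has exactly one large factor.
\end{enumerate}
\end{lem}

We call this factor the {\em heart}.

\medskip

{\em Proof.} The module $V|_\g$ is semisimple with conjugate constituents. These are mixed because $\g_\od\neq0$. Let $V_1,\dots,V_s$ be the isotypic components and suppose $s>1$. The summand $\bigoplus\Lambda^2V_i$ of $\Lambda^2V$ has a large factor, so every $g\in G_\ev$ has a single eigenvalue on the complement $\bigoplus_{i<j}V_i\otimes V_j$. Thus $g$ fixes every pair $\{i,j\}$, which forces $s=2$. Take $g$ interchanging $V_1$ and $V_2$, and independent homogeneous eigenvectors $u,u'\in V_1$ of $g^2$. Then $g$ interchanges the lines through $u\wedge gu'$ and $u'\wedge gu$, so it has two eigenvalues, a contradiction.

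Hence $V=U\otimes M$ with $U$ irreducible over $\g$ and $M$ even. Both summands of $\Lambda^2V=(\Lambda^2U\otimes S^2M)\oplus(S^2U\otimes\Lambda^2M)$ are $G$-stable, so $|M|=1$ by lemma~\ref{lem:basic}(iv). \qed

\begin{lem}\label{lem:ind}
Let $V=\Ind_\h^\g U$, where $\h\supseteq\g_\ev$ has codimension $r\geq1$ and both $\h$ and $U$ are $G_\ev$-stable. Then $\Lambda^2V$ has an increasing $G$-stable filtration with quotients
\[ I_j=\Ind_\h^\g\bigl(S^j(\g/\h)\otimes T_{(-1)^{j+1}}U\bigr),\qquad 0\leq j\leq r. \]
If $\Lambda^2V$ is irreducible, then $U$ is a line, and either $r=1$, or $r=2$ and $U$ is even.
\end{lem}

{\em Proof.} Let $U=V_0\subset\dots\subset V_r=V$ be the PBW filtration. The tensor identity gives $V\otimes V=\Ind(U\otimes V)$, which is filtered by $F_j=\Ind(U\otimes V_j)$. The Leibniz rule moves an element of $\g$ from one tensor factor to the other at the cost of a sign and of a term in $F_{j-1}$. So $F_j$ is generated by $\sum_{a+b=j}V_a\otimes V_b$ and is stable under the flip. On $F_j/F_{j-1}=\Ind(S^j(\g/\h)\otimes U\otimes U)$ the flip acts as $(-1)^j$ times the flip of $U\otimes U$. \qed

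\medskip

The first step of the next proof is a super version of Blattner's argument \cite{Bl}.

\begin{prop}\label{prop:prim}
Let $G$ be a linear pair satisfying {\rm (S)}. Then $V|_\n$ is semisimple for every $G$-stable ideal $\n$, or $|V|=2$, or case {\rm (d)} of theorem~\ref{thm:main} holds.
\end{prop}

{\em Proof.} Let $A$ be the associative algebra generated by $\n$, and suppose that its radical $R$ is non-zero. The super algebra $\bar A=A/R$ is simple by lemma~\ref{lem:basic}(i). Let $U\subsetneq V$ be the kernel of $R$, and $\h\subsetneq\g$ the normalizer of $R$. Even derivations preserve the radical, so $\h\supseteq\g_\ev+\n$. Choose odd $x_1,\dots,x_r$ giving a basis of $\g/\h$.

The maps $R\to\bar A$, $a\mapsto[x_i,a]$, are linearly independent odd homomorphisms of bimodules. As $\bar A$ is central simple, the resulting map $R\to\bar A^r$ is onto. So there are odd $a_j\in R$ with $[x_i,a_j]\equiv\delta_{ij}$ modulo $R$. For ordered products over index sets with $|I|\leq|J|$ and for $u\in U$ we get $a_Jx_Iu=\pm\delta_{IJ}u$. Hence $\Ind_\h^\g U\to V$ is injective, and thus bijective.

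The ideal $[\g,\n]$ is non-zero. By lemma~\ref{lem:basic} it contains an even element which is not nilpotent on $U$. This element kills $\g/\h$. So every non-zero $I_j$ has a large factor, except possibly when $U$ is a pure plane and $I_j$ involves its determinant. If $U$ is a line, we get $r=1$ and $|V|=2$, or $r=2$ with $U$ even. In the latter case $V$ is also coinduced from an even line, which is the second alternative in (d).

Otherwise $U$ is a pure plane, and either $r=1$, or $r=2$ and $U$ is even. Suppose $r=2$. If $\g/\h$ is reducible under $(G_\ev,\g_\ev)$, then $I_1$ has two large factors. If it is irreducible, then $I_0$ has a large factor besides that of $I_1$. So $r=1$, and the two-dimensional module $I_0$ (for even $U$) or $I_1$ (for odd $U$) must be reducible. Then $\Lambda^2V$ has an odd line as a submodule or as a quotient. Thus $\g$ preserves a non-degenerate odd form up to scalars, which is the first alternative in (d). \qed

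\medskip

Let $h\in\g_\ev$ be semisimple with rational eigenvalues on $\g$, and write accordingly $\g=\g_{<0}\oplus\g^h\oplus\g_{>0}$. If the eigenvalues of $h$ on a module $M$ differ by rational numbers, the highest eigenspace $M_h$ is called the {\em top} of $M$. For algebraic $G$ let $G^h$ be the centralizer of $h$. We call $h$ {\em stable} if $G^h$ meets every connected component of $G$. An example is the half sum $\rho^\vee$ of the positive coroots of a semisimple normal subgroup of $G_\ev$.

\begin{lem}\label{lem:top}
The top of an irreducible $\g$-module is its space of $\g_{>0}$-invariants. It is irreducible over $\g^h$ and determines the module.

Suppose that $G$ is algebraic and satisfies {\rm (S)}, that $h\in[\g,\g]$ is stable and non-zero on $V_h$, and that $\Lambda^2V_h\neq0$. Then $\Lambda^2V_h$ is irreducible under $G^h$, and it contains every $\g_{>0}$-invariant eigenvector of $h$ in $\Lambda^2V$ with non-zero eigenvalue.
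\end{lem}

{\em Proof.} A $\g^h$-stable space $X$ of $\g_{>0}$-invariants in one eigenspace generates the submodule $U(\g_{<0})X$, whose top is $X$. This gives the first part, the module being the unique irreducible quotient of the one induced from its top. If $h$ is stable and $X$ is $G^h$-stable, then $U(\g_{<0})X$ is $G$-stable. Apply this to the heart, and note that $h$ kills the other factors. \qed

\begin{lem}\label{lem:cl}
\begin{enumerate}
\item[(i)] If $\dim\cE$ is even and positive, then $S^2\Delta(\cE)$ and $\Lambda^2\Delta(\cE)$ are, in some order, $\Delta'\otimes\Delta^+$ and $\Delta'\otimes\Delta^-$. Here $\cE$ acts irreducibly on $\Delta'$, which has type {\rm M}, and $\Delta^\pm$ are the half-spin modules.
\item[(ii)] Let $A\cong M_n(k)\otimes Cl(k)$ be a subalgebra of $\End(V)$. Then $A\otimes A$ contains an odd unit which interchanges $S^2V$ and $\Lambda^2V$ and commutes with $a\otimes1+1\otimes a$ for all $a\in A$.
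\end{enumerate}
\end{lem}

{\em Proof.} (i) The spaces $\cE^\pm=\{e\otimes1\pm1\otimes e\}$ give a decomposition $\End(\Delta\otimes\Delta)=Cl(\cE^+)\otimes Cl(\cE^-)$. Conjugation by the flip fixes $\cE^+$ and negates $\cE^-$. So the flip is a multiple of the volume element of $Cl(\cE^-)$.

(ii) Take $P\cdot(e\otimes1-1\otimes e)$, where $P\in M_n(k)\otimes M_n(k)$ is the flip and $e$ is the odd generator of $Cl(k)$. \qed

\section{Reduction to a quasisimple ideal}\label{sec:red}

In this section we deduce theorem~\ref{thm:main} from theorem~\ref{thm:qs} and lemma~\ref{lem:queer} below. Their proofs use nothing from this section except lemma~\ref{lem:spin}, which depends only on lemma~\ref{lem:queer}. A Lie super algebra is {\em quasisimple} if it is a perfect central extension of a simple one.

Let $G$ be a linear pair satisfying (S) for which all $G$-stable ideals act semisimply. Let $\e$ be the preimage in $\g$ of the sum of the abelian minimal ideals of $\g/k$. Let $\s_1,\dots,\s_t$ be the derived algebras of the preimages of the non-abelian ones; we call them the {\em components}. Put $\f=\e+\s_1+\dots+\s_t$. The components are perfect, so these summands commute.

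The associative algebra $A$ generated by $\f$ is semisimple. Hence so are the algebras generated by the summands. By lemma~\ref{lem:basic}(i) they are central simple super algebras, and $A$ is their tensor product. Taking traces shows that $\e_\ev$ is central in $\e$. So $\e=k\oplus E$ is a Heisenberg algebra. The centralizer of $\f$ in $\g$ is $k$, since modulo $k$ it contains no minimal ideal.

\begin{lem}\label{lem:comp}
Every component is quasisimple or a Takiff algebra.
\end{lem}

{\em Proof.} A non-abelian minimal ideal has the form $\fk\otimes\Lambda(r)$ with $\fk$ simple \cite{K1,Ch}. Suppose $r\geq1$. Put $\theta=\xi_1\cdots\xi_r$ and $\theta'=\xi_2\cdots\xi_r$, and let $\phi(x,y)=\tr\,[x,y]$ be the ordinary trace on $V$ of the bracket of two lifts. This form vanishes unless $x$ and $y$ are odd. On odd elements it is symmetric, and it is invariant under even elements.

If $\phi(\fk\theta,\cdot)=0$, the traceless lift of $\fk\theta$ is an abelian ideal in the preimage of $\fk\otimes\Lambda(r)$. By lemma~\ref{lem:basic}(i) it has a single weight on $V$, which must be zero. So it acts trivially by lemma~\ref{lem:basic}(ii) and semisimplicity, which is absurd. If $\fk$ is even and $r=1$, then $\phi$ is therefore a non-zero multiple of the Killing form on $\fk\xi$, and we have a Takiff algebra. We show that $\phi(\fk\theta,\cdot)=0$ in all other cases.

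The space $\fk\theta$ is spanned by brackets $[x,y]$ with $x$ even and divisible by $\xi_1$. Indeed one can take $x\in\fk_\od\xi_1$ if $\fk_\od\neq0$, and $x\in\fk\xi_1\xi_2$ otherwise. By invariance $\phi(\fk\theta,w)=0$ if $w$ is divisible by $\xi_1$, or likewise by any $\xi_i$. It remains to pair $\fk\theta$ with $b\in\fk_\od$. For $b'\in\fk_\od$ and even $a\theta$ the expression
\[ \psi(b,b',a)=\phi(b,[b',a\theta]) \]
is skew in $b,b'$. If $r$ is odd, then $a$ is odd and $\psi$ is symmetric in $b',a$, so $\psi=0$. If $r$ is even, invariance under $b'\xi_1$ gives $\psi=\pm\phi([b',b]\xi_1,a\theta')$. This is symmetric in $b,b'$, so again $\psi=0$. Since $[\fk_\od,\fk]=\fk$, we are done. \qed

\medskip

Let $J$ index the components, together with $\s_0=\e$ if $E\neq0$. For $i\in J$ let $U_i$ be an irreducible $\s_i$-submodule of $V$. The {\em class} of an $\s_i$-module $L$ is the isomorphism class of the pair $(\s_i,L)$, with $L$ taken up to parity.

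\begin{lem}\label{lem:class}
Suppose $|J|\geq2$. Then all $U_i$ are mixed, and the composition factors of $T_\pm U_i$ are large and have a single class $c_i^\pm$. If $c_i^+\neq c_i^-$ for some $i$, then $J=\{1,2\}$ and $G$ interchanges $\s_1$ and $\s_2$.
\end{lem}

{\em Proof.} Up to parity, the $\f$-composition factors of $V\otimes V$ are given by tuples $(L_i)_{i\in J}$, where $L_i$ is a factor of some $T_{\epsilon_i}U_i$. If all $U_i$ have type M, choose their parities so that $\boxtimes_iU_i\subseteq V$. Then all tuples with $\prod\epsilon_i=-1$ occur in $\Lambda^2V$. If some $U_i$ has type Q, all tuples occur by lemma~\ref{lem:cl}(ii). The tuples in $\Lambda^2V$ with a large entry are conjugate by lemma~\ref{lem:basic}(i). So the formal sum of the classes of their entries is always the same.

Some $U_l$ is mixed. Otherwise $\f/k$ would be an ordinary semisimple Lie algebra, and $\g=\f$ would be even. Both $T_\pm U_l$ have large factors. Keeping $L_l$ large and varying one other entry, we see that for $i\neq l$ the factors of $T_\pm U_i$ have a single class $c_i^\pm$. If $U_i$ is pure, then $c_i^+\neq c_i^-$, as one sees from the top eigenvalue of $\rho^\vee$. Changing the signs $\epsilon_i$ and $\epsilon_l$ would then change the formal sum. So all $U_i$ are mixed, $l$ is arbitrary, and the first claim follows.

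If $|J|\geq3$, changing two signs gives $c_i^+-c_i^-=\pm(c_j^+-c_j^-)$ for both choices of $\pm$. Hence $c_i^+=c_i^-$. If $J=\{i,j\}$ and $c_i^+\neq c_i^-$, an element conjugating a tuple of class $(c_i^+,c_j^-)$ to one of class $(c_i^-,c_j^+)$ must interchange the indices. \qed

\begin{lem}\label{lem:irr}
If moreover $V$ is small, then either $\Lambda^2V$ is irreducible, or $\f=k+\s_1$ where $\s_1$ is quasisimple and irreducible on $V$.
\end{lem}

{\em Proof.} There are no one-dimensional factors if $|J|\geq2$, by lemma~\ref{lem:class}, or if $1\in[\f,\f]$. So let $\f=k+\s_1$ with $\s_1$ simple. As above $U_1$ is mixed. It has type M, since type Q occurs only for queer algebras (section~\ref{sec:lie}) and lemma~\ref{lem:queer} excludes $\psq(n)$. Hence $V=U_1\otimes M$.

If $|M|>1$, both $\Lambda^2U_1\otimes S^2M$ and $S^2U_1\otimes\Lambda^2M$ have large factors, so $G_\ev$ must interchange them. Then $\Lambda^2V$ is isomorphic to its twist by a character $\nu$ of order two. With $\chi$ also $\chi\nu$ would occur in it. So there is no one-dimensional factor. \qed

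\medskip

We call $(\s,U)$ a {\em Clifford pair} if it is one of the following:
\begin{itemize}
\item $(\fsl(n|n),\st)$ with $n\geq2$;
\item $(\tk(\fk),\Delta(\fk\xi))$;
\item $(\sq(n),L(\lambda))$, where $n\geq3$, $\sum\lambda_i\neq0$, and all composition factors of $U\otimes U$ have highest weight $2\lambda$.
\end{itemize}
For $h=\rho^\vee$ the odd part of $\s^h$ then acts on $U_h$ through a non-degenerate quadratic space $\cE(U)$, and $U_h=\Delta(\cE(U))$. The dimension of $\cE(U)$ is two in the first case and the rank of $\fk$ in the second. Every composition factor of $U\otimes U$ meets the top. For Takiff algebras this holds because $\Delta(\fk\xi)$ is a multiple of the $\fk$-module $V_\rho$ \cite{Ko1}, so that by the proof of lemma~\ref{lem:cl} all factors are $\Delta'\otimes V_\rho$.

\begin{lem}\label{lem:spin}
Let $G$ be algebraic. Let $\e=k\oplus E$ be a $G$-stable Heisenberg ideal and $\s_1,\dots,\s_t$ ideals permuted by $G_\ev$, all commuting and together generating $\End(V)$. Suppose that the $(\s_i,U_i)$ are Clifford pairs. Put $h=\sum\rho_i^\vee$, $\Gamma=G^h_\ev$ and $\cE=E\oplus\bigoplus\cE(U_i)$, so that $\End(V_h)=Cl(\cE)$.
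\begin{enumerate}
\item[(i)] The module $\Lambda^2V$ is irreducible iff $\Gamma$ is irreducible on the half-spin module which occurs in $\Lambda^2V_h$.
\item[(ii)] If this holds, then either all pairs are as in theorem~\ref{thm:main}{\rm (c)}, or $E=0$, $t\leq2$, $\dim\cE(U_i)=2$ and $G$ permutes the $\s_i$ transitively.
\item[(iii)] If all pairs are as in theorem~\ref{thm:main}{\rm (c)}, both squares of $V$ are irreducible for the full normalizer.
\end{enumerate}
\end{lem}

{\em Proof.} (i) All composition factors meet the top. So by lemma~\ref{lem:top}, $\Lambda^2V$ is irreducible iff $\Lambda^2V_h$ is irreducible under $G^h$. An odd $y\in\g^h$ induces a derivation of $Cl(\cE)$ preserving $Cl(E)$ and each $Cl(\cE(U_i))$. It maps $\cE$ to the scalars. For $\fsl(n|n)$ this holds because odd derivations of $Cl(k^2)$ are inner. For the other summands it holds because their even elements commuting with $h$ are scalar on $V_h$. So $y$ acts on $V_h$ as an element of $\cE$. Now apply lemma~\ref{lem:cl}(i).

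(ii) Suppose that $(\s_i,U_i)$ is not as in (c). Then $\dim\cE(U_i)\geq2$, by lemma~\ref{lem:queer} in the queer case. We claim that the stabilizer of $\s_i$ in $\Gamma$ acts by $\pm1$ on some non-degenerate plane in $\cE(U_i)$. An automorphism of $\sq(n)$ which fixes the centre is inner up to the parity automorphism, so there any such plane will do. For $\tk(\fk)$ the stabilizer acts on the Cartan subalgebra $\cE(U_i)$ by diagram automorphisms up to sign. As $\fk\neq\fsl_2,\fsl_3$, there are at least two orbits of simple coroots, and two orbit sums span a suitable plane.

The rotations of this plane and of its $s$ translates give a $\Gamma$-invariant element of $\so(\cE)$ with eigenvalues $\frac12(\pm1\pm\dots\pm1)$ on the spin module. If $\dim\cE>2s$, all choices of signs occur on each half-spin module. If $\dim\cE=2s$, all choices with a given product occur. By Schur's lemma $\dim\cE=2s$ and $s\leq2$.

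(iii) Each of $E$ and the $\cE(U_i)$ has an orthogonal basis whose reflections are induced by automorphisms of the corresponding tensor factor of $\End(V)$ which preserve $\e$, respectively $\s_i$ and $\rho_i^\vee$. Use $O(E)$ for $\e$, the parity automorphism in dimension one, odd automorphisms of $\st$ for $\fsl(n|n)$, and the parity and diagram automorphisms for $\tk(\fsl_3)$. A product of an even number of these fixes the volume element of $Cl(\cE)$, so it is conjugation by an even operator. Hence $\Gamma$ induces all even sign changes. Their lifts span $Cl(\cE)_\ev$, so they act irreducibly on both half-spin modules. \qed

\medskip

{\em Proof of theorem~\ref{thm:main}.} If $|V|=2$, case (c) holds with $\f=\e=\fsl(1|1)$. By lemma~\ref{lem:conn}, proposition~\ref{prop:prim}, lemma~\ref{lem:irr} and theorem~\ref{thm:qs} we may assume that $|V|>2$, that (d) fails, and that $\Lambda^2V$ is irreducible. These properties pass to any larger linear pair.

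\smallskip
{\em Step 1: we may assume $A=\End(V)$.} Write $\End(V)=A\otimes A'$. Derivations of $A$ are inner, so $\g$ lies in the sum of the commuting $G_\ev$-stable subalgebras $\g_A=(\g+A')\cap A$ and $\g'=(\g+A)\cap A'$. Here $\g_A/k\cong\g/k$, and $\g'/k$ is a quotient of $\g/\f$. If $\g'=k\neq A'$, then $A'=Cl(k)$ by Schur's lemma, and we take $\g'=A'$ instead. Replacing $\g$ by $\g_A+\g'$ keeps the components and enlarges $A$. We repeat this until $A=\End(V)$.

No new component appears in this process. It would be mixed by lemma~\ref{lem:class}, and modulo scalars it would lie in a quotient of the original $\g/\f$. The latter embeds in the product of $\so(E)$ with the algebras of outer derivations of the non-abelian minimal ideals. These algebras are solvable or $\fsl_2$ for simple ideals \cite{K1}, and equal to $W(1)$ for $\fk\otimes\Lambda(1)$. So all perfect subquotients of $\g/\f$ are even.

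\smallskip
{\em Step 2: the components.} If $\f=k+\s_1$ with $\s_1$ quasisimple, theorem~\ref{thm:qs} gives (a). Otherwise the factors of each $\Lambda^2U_i$ have a single class, by lemma~\ref{lem:class}, or by lemma~\ref{lem:basic} if $|J|=1$. Queer components are then Clifford pairs by lemma~\ref{lem:queer}. For a Takiff component we have $U_i=\Delta(\fk\xi)\otimes M$ with an irreducible $\fk$-module $M$. The factors of $\Lambda^2U_i$ are the $\Delta'\otimes X$, where $X$ runs through the constituents of $V_\rho\otimes M\otimes M$. They have the same top eigenvalue of $\rho^\vee$ only if $M$ is trivial. So we get a Clifford pair again.

Let $I$ index the remaining components, which are quasisimple of type M. Write $V=U'\otimes\bigotimes_{i\in I}U_i$. Then $\Lambda^2V$ is the sum of the $\g$-modules
\[ T_{\epsilon'}U'\otimes\bigotimes_{i\in I}T_{\epsilon_i}U_i\qquad\text{with}\quad\epsilon'\prod\epsilon_i=-1, \]
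and $G_\ev$ permutes them. Given $i$ and $\epsilon_i$, one of them is non-zero because $|J|\geq2$. It is irreducible under its stabilizer. Elements of $G_\ev$ are tensor products of homogeneous maps between the factors, and if an element of the stabilizer fixes the index $i$, its $i$-th map is even. So an $N(\s_i)$-submodule of $T_{\epsilon_i}U_i$ has well-defined translates under the stabilizer, and their tensor product gives a submodule. Hence both $T_\pm U_i$ are irreducible for $N(\s_i)$.

By theorem~\ref{thm:qs}, $(\s_i,U_i)$ is then $(\fsl(m|n),\st)$ or $(\as,k^{4|4})$ up to parity. For $m=n$ this is a Clifford pair. In the other cases $c_i^+\neq c_i^-$. Indeed, for $\fsl(m|n)$ the two squares have different dimensions. For $\as$ they have different weights, while all automorphisms are inner on $\fsl_4$.

\smallskip
{\em Step 3: conclusion.} If all components are Clifford pairs, apply lemma~\ref{lem:spin}(ii) to the algebraic super group obtained from the original one by adding $E$ to its odd part. Otherwise apply lemma~\ref{lem:class}. We obtain (c), or a single component from table~\ref{tab}, or two interchanged components of type M with two labels $\star$. In the last case $V$ is $U\boxtimes U$ or $\Pi(U\boxtimes U)$. For the second parity, $\Lambda^2V$ is the sum of $S^2U\boxtimes S^2U$ and $\Lambda^2U\boxtimes\Lambda^2U$. An element interchanging these summands gives an isomorphism $(\s_1,U)\cong(\s_1,\Pi U)$. So (b) holds in both cases.

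\smallskip
{\em Step 4: the converse.} For (a) this is theorem~\ref{thm:qs}, together with lemma~\ref{lem:spin}(i) for Takiff algebras. For (c) it is lemma~\ref{lem:spin}(iii). In (b) the irreducible $N(\s_1)$-modules $S^2U$ and $\Lambda^2U$ are not isomorphic. For Clifford pairs this holds because their tops have type M and differ by the parity flip, and for the other pairs we saw it in step~2. Since $N(\s_1)$ contains the parity operator, Burnside's theorem shows that $S^2U\boxtimes\Lambda^2U$ and $\Lambda^2U\boxtimes S^2U$ are irreducible and non-isomorphic for $N(\s_1)\times N(\s_2)$. The flip of the factors interchanges them. \qed

\section{Strange and Cartan type Lie super algebras}\label{sec:lie}

Let $\s\subseteq\gl(V)$ be quasisimple and irreducible, with $V$ mixed, and put $N=N(\s)$. As $\s$ is perfect, a module with trivial composition factors is trivial. The $\s$-invariants and the $\s$-coinvariants of $\Lambda^2V$ have dimension at most one, by Schur's lemma and lemma~\ref{lem:cl}(ii). They come from an invariant bilinear form and its inverse. So if (S) holds for a linear pair having $\s$ as a stable ideal, then there are at most two factors besides the heart, (S) holds for $N$, and $V$ is small for $N$.

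\begin{thm}\label{thm:qs}
The group $N$ satisfies {\rm (S)} iff, up to isomorphism and duality, table~\ref{tab} has a label for $(\s,V)$ in column $-1$ or for $(\s,\Pi V)$ in column $+1$. The labels have the stated meaning.
\end{thm}

Comparing the entries for a given $\s$, one sees that both squares are irreducible only in the rows with two labels $\star$.

We use the following facts. By Kac \cite{K1}, the simple quotient $\bar\s$ of $\s$ is basic classical, $\psq(n)$ or $\spe(n)$ with $n\geq3$, or of Cartan type: $W(n)$ with $n\geq3$, $S(n)$ or $\tilde S(n)$ with $n\geq4$, or $H(n)$ with $n\geq5$. The only non-trivial central extensions are those of $\psl(n|n)$ and the algebras $\sq(n)$, $\as$ and the Poisson extension of $H(n)$; see \cite[prop.~4.4]{FK} and \cite[th.~12.2]{LS}. The derivations and automorphisms of $\bar\s$ are listed in \cite{K1} and \cite{Se}; we recall them where needed.

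Except in the queer case, let $h$ be a generic rational element of a maximal torus. Then $\s^h$ is the sum of that torus, the centre, and an ideal acting nilpotently. So the top of any irreducible module is a line, and the module has type M.

\begin{lem}\label{lem:wall}
Let $C$ be an open convex polyhedral cone of rational elements of the torus such that $L_h$ is a line for all $h\in C$ and all irreducible $L$. Suppose that $V_h$ is even of weight $\lambda$, and that all large $\s$-factors of $\Lambda^2V$ have the same weights. Then $C$ has at most one wall $\alpha=0$, with $\alpha>0$ on $C$, such that $\lambda-\alpha$ is a weight of $V$ and $\lambda\notin k\alpha$.
\end{lem}

{\em Proof.} The line $L_h$ is independent of $h\in C$. Near a general point of such a wall, the highest weight of $\Lambda^2V$ is $2\lambda-c\alpha$ with $c>0$. This weight is non-zero, so it is the highest weight of the large factors. It determines the wall. \qed

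\subsection*{The queer algebras}
We view $V=L(\lambda)$, $\lambda\neq0$, as a module of $\sq(n)$. Let $P_\lambda$ be its character divided by the dimension of the highest weight space. By lemma~\ref{lem:basic}(i) it agrees with the corresponding expression for $\q(n)$. If $\lambda_i+\lambda_j\neq0$ for all $i\neq j$, Penkov's formula \cite{Pe} says
\begin{equation}\label{eq:penkov}
P_\lambda=\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\;\sum_{w\in\mathfrak S_n}\mathrm{sgn}(w)\,x^{w\lambda}.
\end{equation}
If $\lambda$ is a strict partition, then $P_\lambda$ is the Schur $P$-function \cite{Sg}.

\begin{lem}\label{lem:queer}
Suppose that the large factors of $\Lambda^2L(\lambda)$ have a single class. Then $(\sq(n),L(\lambda))$ is a Clifford pair. Up to duality, the queer Clifford pairs with $\dim\cE\leq2$ are exactly those in table~\ref{tab}, and those with $\dim\cE=1$ are those in theorem~\ref{thm:main}{\rm (c)}.
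\end{lem}

{\em Proof.} The weight space of weight $\mu$ is a Clifford module for the form $\sum\mu_iy_i^2$ on the hyperplane $\sum y_i=0$. For $\mu\neq0$ this form is non-zero, so the weight space has super dimension zero. Hence the characters of the two squares differ by a constant. All large factors have the same top eigenvalue of $\rho^\vee$, hence highest weight $2\lambda$. So $P_\lambda^2-P_{2\lambda}$ is constant. Passing to tops, we get $P_{\lambda'}^2=P_{2\lambda'}$ for every proper segment $\lambda'=(\lambda_i,\dots,\lambda_j)$, viewed as a weight of $\q(j-i+1)$.

Take $\lambda'=(a,b)$. By dominance either $a=b=0$, or $d=a-b$ is a positive integer. In the second case evaluate at $x_1=x_2=1$. If $a+b\neq0$, then \eqref{eq:penkov} gives $(2d)^2=4d$, so $d=1$. If $a+b=0$, the module is $S^d(k^2)\otimes\Lambda(1)$ and we get $(d+1)^2=2d+1$, which is impossible. A segment $(1,0,\dots,0,-1)$ of length $m\geq3$ is impossible too, since $\psq(m)$ is a quotient of its own tensor square.

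Up to duality this leaves $\lambda=(a,a-1,\dots,1,0,\dots,0)$ and the progressions with difference one in which no two entries have sum zero. In both cases $\sum\lambda_i\neq0$. So there are no trivial factors, and we have a Clifford pair.

The dimension of $\cE$ is the rank of the above form for $\mu=\lambda$. If some $\lambda_i$ vanishes, it is the number of non-zero entries. Otherwise it is $n-1$, or $n-2$ if $\sum1/\lambda_i=0$. For the progressions with mean $c\neq0$ the last condition reads $3c^2=1$ if $n=3$, and $4c^2=5$ if $n=4$. This gives the lists.

Conversely $P_\lambda^2=P_{2\lambda}$ holds for these progressions, because \eqref{eq:penkov} makes $P_\lambda$ and $P_{2\lambda}$ monomial multiples of $\prod(x_i+x_j)$ and of its square. It also holds for the two partitions. In terms of power sums, $P_{(2)}=p_1^2=P_{(1)}^2$ and $P_{(4,2)}=\frac19(p_1^3-p_3)^2=P_{(2,1)}^2$. \qed

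\medskip

Lemma~\ref{lem:spin}, with $t=1$ and with $\e$ the algebra of all $\s$-endomorphisms of $V$, now proves theorem~\ref{thm:qs} in the queer case.

\subsection*{The algebras $\spe(n)$}
Write $\pe(n)=\Lambda^2F^*\oplus\gl(F)\oplus S^2F$ with $F=k^n$. All automorphisms of $\spe(n)$ come from $\Gl(F)$, and the highest weight module $V$ extends to $\pe(n)$. So (S) says that $\Lambda^2V$ has a single large $\pe(n)$-factor. This holds for $\st$ and $\Pi\st$, whose squares are $\pe(n)$ and its dual up to parity.

Conversely assume (S). Twisting by a character, we may suppose that the $\gl(F)$-module of $S^2F$-invariants in $V$ has highest weight $(\mu_1,\dots,\mu_j,0,\dots,0)$ with $j<n$ and $a=\mu_j>0$. Take $h=(j-1,\dots,1,0,\dots,0)$, with centralizer $\gl_1^{j-1}\times\pe(m)$ for $m=n-j+1$. Then $V_h$ is the irreducible $\pe(m)$-module with highest weight $(a,0,\dots,0)$. At most one composition factor of $\Lambda^2V_h$ may have a weight which is not a multiple of $(1,\dots,1)\in k^n$. In each of the following cases there are two.
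\begin{itemize}
\item If $m=2$, then $V_h$ is induced from $S^a(k^2)$ in codimension one. Both $I_0$ and $I_1$ have such weights, because $j>1$.
\item If $m\geq3$ and $a\geq3$, both squares of $S^a(k^m)$ have two non-trivial $\fsl_m$-constituents. These consist of $S^2(k^m)$-invariants, so they lie in different factors.
\item If $m\geq3$ and $a=2$, then $V_h$ is $\spe(m)$ up to parity. The commutator and the anticommutator map its two squares to $\gl(m|m)$. Their images are non-trivial modules, and their kernels contain the weight $(3,1,0,\dots,0)$.
\item If $m\geq3$, $a=1$ and $j>1$, then $V_h$ is standard. Besides its large factor, $\Lambda^2V_h$ has a factor of weight $(2\mu_1,\dots,2\mu_{j-1},0,\dots,0)$.
\end{itemize}
So $a=j=1$, and $V$ is standard up to parity.

\subsection*{The algebra $\as$}
Here $F=k^4$, with weights $\varepsilon_i$, and $k\oplus\Lambda^2F^*$ is a Heisenberg algebra. Its module $\Delta=F\oplus\Pi F^*$ extends to $\as$ \cite[th.~0.2.6]{Sh}, and by rescaling it does so for every non-zero central character. This is the module $k^{4|4}$ of the table. By lemma~\ref{lem:cl} its squares are $\Delta'\otimes F$ and $\Delta'\otimes F^*$, so they are irreducible.

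Conversely assume (S). Automorphisms fixing the centre are inner, so $\Lambda^2V$ is irreducible over $\s$. Put $\beta=\varepsilon_1+\varepsilon_4$, and let $C_\pm$ be the parts of the dominant chamber of $\fsl_4$ where $\pm\beta>0$. On these cones all tops are lines, since the only roots which can vanish are the $2\varepsilon_i$, whose negatives are not roots. Let $\lambda^\pm$ be the highest weights of $V$.

At a general point $h$ of the common wall, $\s^h$ has odd generators $x_{14},x_{23}\in S^2F$ and $y_{14},y_{23}\in\Lambda^2F^*$. Up to non-zero factors, their non-zero brackets are $[x_{ij},y_{ij}]=E_{ii}-E_{jj}$ and $[y_{14},y_{23}]=1$. If the resulting form on $V_h$ were non-degenerate, $\Lambda^2V_h$ would be reducible by lemma~\ref{lem:cl}. So it has rank two and $\lambda^+_2=\lambda^+_3$. Thus
\[ \lambda^+=(p+1,0,0,-q),\qquad\lambda^-=\lambda^+-\beta=(p,0,0,-q-1),\qquad p,q\geq0, \]
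and these weights have opposite parity.

Suppose that $\lambda^+$ is even. Lemma~\ref{lem:wall} for the walls $\beta$ and $\varepsilon_3-\varepsilon_4$ of $C_+$ gives $q=0$. On the wall $\varepsilon_1=\varepsilon_2$ of $C_-$ the top is the odd $\fsl_2$-module $S^p(k^2)$. Its ordinary symmetric square must be irreducible, so $p\leq1$. If $\lambda^-$ is even, we get in the same way $p=0$ and $q\leq1$. For $p=q=0$ the module is $\Delta$ up to parity. In the two other cases it is a square of such a module up to parity, so $V=\Delta\otimes M$ with $M=F$, respectively $M=F^*$.

To exclude these, write $\Lambda^2V=\Delta'\otimes M'$. For $M=F$ the weight $4\varepsilon_1$ does not occur, so
\[ M'=(F\otimes\Lambda^2F)\oplus(F^*\otimes S^2F)=S_{(2,1)}F\oplus F^*\oplus S_{(3,1,1)}F\oplus F. \]
For $M=F^*$ we get the dual. Identify $\End(\Delta')$ with an exterior algebra. Since $[\Lambda^2F^*,S^2F]\subseteq\fsl_4$, the terms of positive degree in the action of $S^2F$ have coefficients in $k+\fsl_4\subseteq\End(M')$. The term of degree zero is an $\fsl_4$-map $S^2F\otimes M'\to M'$. Any $\fsl_4$-submodule of $M'$ stable under this map gives a submodule of $\Lambda^2V$. Now $S^2F\otimes F=S^3F\oplus S_{(2,1)}F$. So for $M=F$ the complement of $F^*$ is stable, and for $M=F^*$ the summand $F$ is stable. This is a contradiction.

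\subsection*{Cartan type}
Let $\s\supset\s_{(0)}\supset\s_{(1)}$ be the standard filtration. In the Poisson case we put the centre into $\s_{(0)}$ and let $\s_{(1)}$ consist of the Hamiltonians of degree at least three. The subalgebra $\s_{(1)}$ acts nilpotently on every module, as its even part lies in $[\s_\ev,\mathrm{rad}\,\s_\ev]$. Automorphisms preserve the filtration, and so do suitable representatives of the outer derivations. For $W$, $S$ and $\tilde S$ the automorphisms come from automorphisms of $\Lambda(n)$, so conjugate modules have the same weights.

We choose a stable element $h$ and a number $r$ as follows:
\begin{itemize}
\item for $W(n)$, let $h=\xi_1\partial_1$ and $r=n-1$;
\item for $S(n)$ and $\tilde S(n)$, let $h=\xi_1\partial_1-\xi_n\partial_n$ and $r=n-2$;
\item for $H(n)$, let $h$ be the Hamiltonian $\xi_1\xi_n$ of a hyperbolic pair, and $r=n-2$.
\end{itemize}
Then $h$ is non-zero on $V_h$, after passing to the dual in the first case if necessary. The $r$ variables $\xi_j$ not occurring in $h$ give elements $a_j=\xi_jh\in\s^h_{(1)}$. A complement of $\s^h_{(0)}$ in $\s^h$ has a basis $x_i$ with $[x_i,a_j]=\delta_{ij}h$. Let $U\neq0$ be the space of $\s^h_{(1)}$-invariants in $V_h$. Applying products of the $a_j$, as in proposition~\ref{prop:prim}, shows that $V_h$ is induced from $U$ in codimension $r$. The same holds for any irreducible module with non-zero top eigenvalue.

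If (S) holds, lemmas~\ref{lem:ind} and \ref{lem:top} give $r=2$ and show that $U$ is an even line. Let $\lambda$ be its weight. Only $W(3)$, $S(4)$ and $\tilde S(4)$ remain, and $V_h$ has the weights $\lambda$, $\lambda-\varepsilon_2$, $\lambda-\varepsilon_3$ and $\lambda'=\lambda-\varepsilon_2-\varepsilon_3$. For a diagonal element with distinct non-zero entries $y_i$, the centralizer lies in the sum of the torus and $\s_{(1)}$. So lemma~\ref{lem:wall} applies to the cones below.

\smallskip
For $W(3)$ we have $\lambda=(a,b,b)$ with $a\neq0$. The cone $y_1>y_2>y_3>0$ gives $a=b$. Hence $V$ is a quotient of the module induced from a character of $\s_{(0)}$, whose graded pieces have dimensions $1,3,3,1$. It is a proper quotient, since otherwise $I_1$ and $I_3$ would both have large factors. The weight $\lambda'$ survives, so $|V|=7$. The super trace $3a-3(3a-1)+3(3a-2)$ of the Euler field must vanish. So $a=1$ and $\Pi V=\Lambda(3)/k$.

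For $S(4)$ and $\tilde S(4)$ write $\lambda=(a,0,0,-b)$, so that $\lambda'=(a+1,0,0,1-b)$ as a weight of $\fsl_4$. The cone $y_1>y_2>y_3>0$ gives $a=0$, and the cone $0>y_2>y_3>y_4$ gives $b=1$. So $\Pi V$ is the non-trivial composition factor of $\Lambda(4)$. For $\tilde S(4)$ the constants have non-zero integral for the invariant volume form, and $\Lambda(4)=k\oplus\Pi V$. Multiplication then makes $\Pi V$ a quotient of $S^2\Pi V$ which misses the top. This excludes $\tilde S(4)$.

\smallskip
Conversely, in the two remaining cases $\Lambda^2V_h=I_1$. The common kernel of the $a_j$ in it is an irreducible two-dimensional module, so $I_1$ is irreducible. Thus exactly one composition factor of $S^2\Pi V$ has top eigenvalue two. Any other non-trivial factor has top eigenvalue one, and its top contains weights $\nu$, $\nu-\varepsilon_2$ and $\nu-\varepsilon_2-\varepsilon_3$.

For $W(3)$, all weights of such a factor lie in $\{0,1\}^3$ and have sum at least two, which is impossible. For $S(4)$, the three weights are non-zero minuscule weights of $\fsl_4$ in consecutive Euler degrees between $2$ and $6$. One of these degrees is $4$, where all weights lie in the root lattice, again a contradiction. Trivial factors occur only for $S(4)$, where the Berezin integral gives an invariant form.

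\section{Basic classical Lie super algebras}\label{sec:basic}

We now finish the proof of theorem~\ref{thm:qs}. Let $\bar\s$ be basic classical. If $\s$ is simple, put $\fl=\s$. Otherwise $\bar\s=\psl(n|n)$, and the extension is given by the cocycle $(dx,y)$ for an outer derivation $d$ vanishing on the even part. This derivation acts on the highest weight module $V$, and $\fl=\s\oplus kd$ is the Lie super algebra of $N$. In both cases $\fl$ has a non-degenerate even invariant form, and in the second case the centre is isotropic. Let $\Omega=\sum x_a\otimes x^a$ be the Casimir operator on $V\otimes V$.

An element of $N_\ev$ which preserves the form on $\bar\s$ changes $\Omega$ by an additive constant. This constant is zero because the spectrum is finite. So if $N$ preserves the form and satisfies (S), then $\Omega$ is scalar on the heart.

\begin{prop}\label{prop:cas}
If {\rm (S)} holds and $\Omega$ is scalar on the heart, then up to isomorphism $(\s,V)$ is one of the following: $\fsl(m|n)$ with $\st$, $\Pi\st$, $S^2\st$ or $\Lambda^2\st$; $\osp(m|2n)$ with $\st$ or $\Pi\st$; $\fsl(2|1)$ with $K(t)$; or one of the entries for $\osp(2|4)$, $\osp(3|2)$ and $D(2,1;2)$. All of these satisfy {\rm (S)}, with the labels in table~\ref{tab}.
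\end{prop}

{\em Proof.} We suppress the signs coming from the sign rule. Let $\fm$ be a Lie super algebra with a non-degenerate even invariant form, and $P$ a faithful orthogonal module. Define a bracket $P\times P\to\fm$ by $([p,q],x)=(xp,q)$. Then $[P,P]=\fm$, and the only Jacobi identity on $\fL=\fm\oplus P$ which is not automatic says that the alternation of
\begin{equation}\label{eq:jac}
([[p_1,p_2],p_3],p_4)=\sum_a(x_ap_1,p_2)(x^ap_3,p_4)
\end{equation}
vanishes; compare \cite{Fa,Ko2}. Let $c$ be the scalar on the heart. The image of $\Omega-c$ on $\Lambda^2V$ is a trivial $\s$-module. There are two cases.

\smallskip
{\em First case: $\Omega=c$ on $\Lambda^2V$.} The tensor $\Omega-c\,(1\otimes1)$ is the Casimir tensor of a non-degenerate form on $\fm=\fl$ or $\fm=\fl+k$, and it kills $\Lambda^2V$. This is the Jacobi identity for $P=V\oplus V^*$. We get a graded algebra $\fL=V^*\oplus\fm\oplus V$.

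\smallskip
{\em Second case: $\Omega\neq c$ on $\Lambda^2V$.} Then $V$ has an alternating invariant form $\omega$ whose inverse is alternating as well. So $\omega$ is even, and $\fl=\s$ is simple. Write $\omega_{ij}=\omega(v_i,v_j)$ and
\[ R_{1234}=\sum_a\omega(x_av_1,v_2)\,\omega(x^av_3,v_4),\qquad R^\omega_{1234}=\omega_{13}\omega_{24}+\omega_{14}\omega_{23}. \]
Our hypothesis gives a constant $c'\neq0$ with
\[ R_{1234}-R_{3214}=c\,(\omega_{12}\omega_{34}-\omega_{32}\omega_{14})+c'\,\omega_{13}\omega_{24}. \]
The tensor $R^\omega$ satisfies the same identity with $(c,c')=(1,2)$. So $S=R-cR^\omega$ satisfies $S_{1234}-S_{3214}=(c'-2c)\,\omega_{13}\omega_{24}$. Alternating over the first three arguments kills the left side. It does not kill $\omega_{13}\omega_{24}$, since $V_\od\neq0$. Hence $c'=2c$, so $c\neq0$ and $S$ is totally symmetric.

Take $\fm=\s\oplus\fsl_2$ and $P=V\otimes k^2$. Let $\eta$ be the symplectic form on $k^2$, and scale the form on $\fsl_2$ so that its tensor is $cR^\eta$. Then \eqref{eq:jac} equals
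\[ S\,\eta_{12}\eta_{34}+c\,(R^\omega\,\eta_{12}\eta_{34}+\omega_{12}\omega_{34}\,R^\eta). \]
The first term has alternation zero because $\Lambda^4k^2=0$. The two terms in parentheses alternate to $-2$ and $+2$ times the alternation of $\omega_{12}\omega_{34}\eta_{13}\eta_{24}$. So $\fL$ is a Lie super algebra. The torus of $\fsl_2$ grades it in degrees $-2,\dots,2$, with $\fL_1=V$ and with $\fL_2$ an even line.

\smallskip
In both cases a non-zero graded ideal meets $P$, by faithfulness, and then it is all of $\fL$, by irreducibility. The leading terms of any ideal form a graded ideal of the same dimension. So $\fL$ is simple. It has an even invariant form, hence it is basic classical or $H(n)$ with even $n\geq6$ \cite[prop.~4.3]{FK}.

A grading of $H(n)$ compatible with the form comes from $\so_n$. If it has three terms, it is given by the Hamiltonian $h$ of a hyperbolic pair. Then the multiples of $h$ form an abelian ideal of $\fL_0$ of dimension greater than one, which $\fm$ does not have. If it has five terms, then $\fL_2$ is not a line. So $\fL$ is basic.

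The gradings with three terms are read off from the root systems; compare \cite{GY}. They are:
\begin{itemize}
\item $\fsl(W\oplus W')$ or its simple quotient, with $V=\mathrm{Hom}(W',W)$;
\item $\osp(W\oplus W^*)$, with $V=\Lambda^2W$;
\item $\osp(V\oplus k^2)$;
\item $D(2,1;\alpha)$, with $\fL_0=\gl(2|1)$ and $V=K(t)$;
\item $F(4)$, with $\fL_0=\osp(2|4)\oplus k$ and $V=k^{6|4}$.
\end{itemize}
In the first of these, $W$ or $W'$ is a line because $\s=[\fL_0,\fL_0]$ is quasisimple. The gradings in the second case are the minimal gradings tabulated in \cite[tables 1--3]{KWa}. Those with simple $\s$ and mixed irreducible $V$ give $\osp(m|2n)$ with $\Pi\st$, the module $k^{6|4}$ of $D(2,1;2)\subset F(4)$, and the module $k^{4|4}$ of $\osp(3|2)\subset G(3)$.

\medskip

We turn to the converse. We use odd reflections and the irreducibility of Schur functors of $\st$ for $\gl(m|n)$; see \cite{CW}. We also use two results of Kac \cite{K2}. A Kac module is irreducible iff its highest weight $\lambda$ is typical, and a typical irreducible module has ordinary dimension $2^{\frac12\dim\s_\od}\prod(\lambda+\rho,\alpha)/(\rho_\ev,\alpha)$, the product being over the even positive roots.

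For $\fsl(m|n)$ all squares in question are single Schur functors. For $\osp(m|2n)$ the module $\Lambda^2\st$ is adjoint. The odd part of $S^2\st$ is irreducible under $O_m\times\mathit{Sp}_{2n}$, and every non-trivial factor has an odd part. For $\gl(2|1)$, lemma~\ref{lem:ind} shows that $\Lambda^2K(t)$ is the Kac module of weight $(0,-1\,|\,2t+1)$. Like $K(t)$, it is typical iff $t\neq0,-1$.

For $\osp(2|4)$ we denote $\mathfrak{sp}_4$-modules by their dimension, with the $\so_2$-weight as a subscript. As the super trace vanishes, $V=1_3+4_2+5_1$ up to duality. Hence
\[ \Lambda^2V=4_5+10_4+5_4+16_3+4_3+10_2. \]
Odd reflections carry the highest weight $(5\,|\,1,0)$ to $(4\,|\,2,0)$, $(3\,|\,2,1)$ and $(2\,|\,2,0)$. So one factor contains everything except possibly $5_4$ and $4_3$. No non-empty sum of these two has super trace zero on $\so_2$. Thus $\Lambda^2V$ is irreducible.

For $\osp(3|2)$, in terms of dimensions for $\so_3\times\mathfrak{sp}_2$, we have $V_\ev=(4,1)$, $V_\od=(2,2)$ and
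\[ \Lambda^2V=(5,2)+(3,3)+(5,1)+(3,2)+2\cdot(1,1). \]
The factor with highest weight $2\varepsilon+\delta$ contains $(5,2)$. It contains $(3,3)$ by an odd reflection, and $(5,1)$ by the action of the subalgebra $\osp(1|2)$. Any other factor containing $(3,2)$ would, by that action, contain the weight $\varepsilon$, which is no longer available. So there is only one non-trivial factor.

For $D(2,1;\alpha)$ write weights in the basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$, where $\sigma_i=(\varepsilon_i,\varepsilon_i)$ and $(\sigma_1,\sigma_2,\sigma_3)=(1,\alpha,-1-\alpha)$. Take the simple roots $\alpha_1=(-1,1,1)$, $\alpha_2=(1,-1,1)$ and $\alpha_3=(1,1,-1)$. Then $\rho=0$. So a highest weight $(a,b,c)$ is typical iff $a\sigma_1\pm b\sigma_2\pm c\sigma_3\neq0$, and the dimension is then $16abc$. For $\alpha=2$ the even and odd parts of $V$ have highest weights $(2,1,0)$ and $(1,0,1)$. The module $\Lambda^2V$ has dimension $49$ and the typical highest weight $(3,1,1)$, which accounts for $48$. \qed

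\medskip

An automorphism of $\bar\s$ preserves the form if the Killing form is non-zero, or if it preserves a simple factor of the even part. So only two situations are left. Either $N$ permutes the three factors of $D(2,1;\alpha)_\ev$ cyclically, which forces $(\sigma_i)=(1,\zeta,\zeta^2)$. Or $\bar\s=\psl(n|n)$, and $N$ interchanges the two factors $\fsl_n$.

\subsection*{The algebra $D(2,1;\zeta)$}
Assume (S). The highest weight is $\lambda=(a,a,a)$ with $a\geq1$. The eigenvalues of $\Omega$ on the heart differ by cube roots of unity. If the highest weight vector $v$ is odd, then $v\otimes v$ has eigenvalue $(\lambda,\lambda)=0$. So $\Omega$ vanishes on the heart, which proposition~\ref{prop:cas} excludes.

Hence $v$ is even. By an odd reflection, the top for $h=(1,0,0)$ is the odd module $S^{a-1}(k^2)\boxtimes S^{a-1}(k^2)$ with highest weight $\lambda'=(a+1,a-1,a-1)$. On the constituent $2\lambda'$ of $\Lambda^2V_h$ the operator $\Omega$ acts by $(\lambda',\lambda')=4a$. If $a>1$, there is also the constituent $2\lambda'-2\varepsilon_2-2\varepsilon_3$, with eigenvalue $4a-4(a-1)(\sigma_2+\sigma_3)=4(2a-1)$. The ratio is not a root of unity. So $a=1$ and $V=\Pi\s$.

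Conversely $S^2\s$ has dimension $145$. It has highest weight vectors $v\wedge f_{\alpha_i}v$ of weights $(3,1,1)$, $(1,3,1)$ and $(1,1,3)$. These give three typical modules of dimension $48$, which the automorphism of order three permutes.

\subsection*{The case $\bar\s=\psl(n|n)$ with $n\geq3$}
Assume (S). The module $V$ extends to $\gl(n|n)$. The group of components of $\mathrm{Aut}(\bar\s)$ has order four. It is generated by the negative super transpose and by the conjugation $\pi$ with an odd automorphism of $\st$.

For $h=\rho^\vee$ the centralizer is $\gl(1|1)^n$, and $V_h=X_1\boxtimes\dots\boxtimes X_n$. Let $z_i$ be the value on $X_i$ of the identity matrix of the $i$-th block. If $z_i=0$, then $X_i$ is a line. Otherwise it has two weights $(a_i\,|\,b_i-1)$ and $(a_i-1\,|\,b_i)$ of opposite parity. All weights of $V_h$ are dominant for $\gl_n\times\gl_n$. So the $z_i-z_{i+1}$ are non-negative integers. The blocks with $z_i=0$ are consecutive and have the same weight, which we normalize to $(0\,|\,0)$.

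Let $r\geq1$ be the number of non-zero $z_i$. By lemma~\ref{lem:cl}, $\Lambda^2V_h$ has length $2^{r-1}$ over $\gl(1|1)^n$. So $2^{r-1}\leq4$ by lemma~\ref{lem:top}. An element of $N^h_\ev$ which interchanges the two $\fsl_n$ either forces $z_i=-z_{n+1-i}$, or it acts like $\pi$. In the second case it interchanges the highest and lowest weight vectors of $V_h$, whose parities differ by $r$. In both cases $r$ is even. So $r=2$, and up to duality the non-zero blocks are $\{1,n\}$ or $\{1,2\}$.

Each choice of an order of $\varepsilon_i,\delta_i$ in every block gives a Borel subalgebra, with a highest weight vector $v\in V_h$ of weight $\lambda$. We claim:
\begin{equation}\label{eq:rule}
\text{if $v$ is even, then $(\lambda,\alpha)=0$ for each simple root $\alpha$ joining two blocks.}
\end{equation}
Otherwise $v\wedge f_\alpha v$ is non-zero and killed by $\s_{>0}$. Its eigenvalue $2\lambda(h)-1$ is positive, since $2\lambda(h)=\sum i(n-i)(z_i-z_{i+1})\geq2$. This contradicts lemma~\ref{lem:top}.

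If a non-zero block is adjacent to a zero block, we can make $v$ even by choosing the order in the other non-zero block. Applying \eqref{eq:rule} to the roots $\varepsilon_i-\varepsilon_{i+1}$ and $\delta_i-\delta_{i+1}$, we see that $(a,b)=(1,1)$ for a block preceding a zero block, and $(a,b)=(0,0)$ for a block following one.

For the blocks $\{1,n\}$ this makes $V$ adjoint up to parity. The quotient $\s$ of $\Lambda^2\s$ misses the top, so $V=\Pi\s$.

For the blocks $\{1,2\}$ we get $a_2=b_2=1$, and $a_1,b_1\geq2$ by dominance. In the order $\varepsilon_1\delta_1\varepsilon_2\delta_2$ we have $(\lambda,\delta_1-\varepsilon_2)=\pm b_1\neq0$, so $v$ is odd. Then $v$ is even in the orders $\varepsilon_1\delta_1\delta_2\varepsilon_2$ and $\delta_1\varepsilon_1\varepsilon_2\delta_2$, and \eqref{eq:rule} gives $a_1=b_1=2$. This is the top of $S_{(2,2)}\st$.

\smallskip
Conversely, an odd automorphism of $\st$ induces an even automorphism of $\st^{\otimes2j}$ which twists the action of the symmetric group by the sign. So $\pi$ transposes partitions of even size. It preserves $S_{(2,2)}\st$ and interchanges the two summands of
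\[ \Lambda^2S_{(2,2)}\st=S_{(4,3,1)}\st\oplus S_{(3,2,2,1)}\st. \]

For the adjoint module we allow any $n\geq2$, and write $\gl=\gl(n|n)$. Then $S^2\gl=M_+\oplus M_-$ with $M_\pm=T_\pm\st\otimes T_\pm\st^*$. Insertion of the identity followed by contraction, $\gl\to M_\pm\to\gl$, is a non-zero multiple of $x\mapsto2x\pm\mathrm{str}(x)$. This is invertible, so $M_\pm=Y_\pm\oplus\gl$.

By Schur--Weyl duality, $\End_\gl(M_\pm)$ is spanned by the identity and by maps factoring through the contraction. Hence $\End_\gl(Y_\pm)=k$. The modules $M_\pm$ and $\gl$ are self-dual for the contravariant duality which fixes irreducible modules, and therefore so is $Y_\pm$. An irreducible submodule of $Y_\pm$ is thus also a quotient, so $Y_\pm$ is irreducible. The composition factors of $\gl$ are $\s,k,k$, whence those of $S^2\s$ are $Y_+$, $Y_-$ and $k$. Only $Y_+$ has the weight $2\varepsilon_1-2\varepsilon_n$, and $\pi$ interchanges $Y_+$ and $Y_-$. So (S) holds.

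\subsection*{The case $\bar\s=\psl(2|2)$}
Here $\s_\od=k^2\otimes k^2\otimes Q$ with $\dim Q=2$, and the central extension is given by a quadratic form $Z$ on $Q$, possibly zero. Assume (S). Write weights of $\fsl_2\times\fsl_2$ as pairs, and take $h=2\rho^\vee$. The odd part of $\s^h$ consists of two copies of $Q$, of weights $\pm(1,-1)$, and $V_h$ is a Clifford module of dimension two or four. Its extreme weights are interchanged by $N^h_\ev$, so they have the same parity. Hence $V_h$ has the weights
\[ (x+2,x),\quad(x+1,x+1)\ \text{twice},\quad(x,x+2)\qquad\text{for some }x\geq0. \]

Suppose first that the extreme weights are even. Let $v$ have weight $(x+2,x)$ and let $f$ be the lowering operator of the second $\fsl_2$. If $x>0$, then $v\wedge fv$ contradicts lemma~\ref{lem:top}. So $x=0$, and $Z$ determines $V$.
\begin{itemize}
\item If $Z=0$, then $V=\s$, which is excluded as before.
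\item If $Z$ has rank one, its kernel gives an $N^h$-stable isotropic plane in $\s^h_\od$. The line in $V_h$ killed by this plane has weight $(1,1)$, so it is odd. As $V_h$ is induced from it, $\Lambda^2V_h$ is reducible by lemma~\ref{lem:ind}.
\item If $Z$ has rank two, then $\s=\fsl(2|2)$, with the identity matrix acting by some $2t\neq0$. The Clifford form is non-degenerate, which means $t\neq\pm1$. So $V=K(t)$.
\end{itemize}
Conversely, for $t\neq0,\pm1$ the quotients $I_1$ and $I_3$ of $\Lambda^2K(t)$ are Kac modules with the typical weights $(0,-1\,|\,2t+1,2t)$ and $(-1,-2\,|\,2t+2,2t+1)$. The twist of $K(t)$ by $\pi$ has the same top, so $\pi$ lifts to $N$. It reverses the grading and interchanges these two modules, which are not isomorphic over $\gl(2|2)$.

\smallskip
Now suppose that the extreme weights are odd. A $Z$-isotropic line in $Q$ gives a four-dimensional abelian subalgebra $\fu\subset\s_\od$ normalized by $\s_\ev$. Let $v\in V_h$ be killed by $\fu\cap\s^h$. It is even, of weight $(x+1,x+1)$. For the lowest weight vector $f$ of $\fu$, the commutation relations give $\s_{>0}fv\subseteq kv$. So $fv=0$ by lemma~\ref{lem:top}, applied to $v\wedge fv$.

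Thus $\fu$ kills the $\s_\ev$-module $X=S^{x+1}(k^2)\boxtimes S^{x+1}(k^2)$ generated by $v$. The square $\Lambda^2X$ has a three-dimensional constituent, which generates an $\s$-module of dimension at most $16\cdot3$. Over $\s$ the heart is semisimple with conjugate constituents. There are at most two of them, because $\Lambda^2V_h$ has length two. Hence $|\Lambda^2V|\leq2\cdot48+2$, and so $|V|\leq14$.

On the other hand, the weights of $V_h$ give $|V|\geq2(x+2)^2+2(x+1)(x+3)$. So $x=0$ and $V$ has dimension $8|6$. Taking super traces shows that $\s$ has no centre, and $V=\Pi\s$. This completes the proof of theorem~\ref{thm:qs}. \qed

\section{An application to Larsen's alternative}\label{sec:appl}

Larsen's alternative says that an ordinary group which is irreducible on both squares of $V$ contains $\mathit{Sl}(V)$ or is finite modulo its centre; see \cite{GT}. For super groups this fails, as case (c) and the rows for $\sq(n)$ and $\as$ show. The super dimension, which can be computed inside a tensor category without a fibre functor, controls the failure.

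\begin{cor}
Let $V$ be a faithful mixed irreducible representation of an affine algebraic super group $G$, of super dimension $d$.
\begin{enumerate}
\item[(i)] If $d\neq0$ and both $S^2V$ and $\Lambda^2V$ are irreducible, then $\g\supseteq\fsl(V)$.
\item[(ii)] If $|d|\geq3$ and $V$ is $\epsilon$-small for some $\epsilon$, then $\g$ has a $G$-stable ideal which acts, up to parity, as $\osp(W)$ on $W$, as $\fsl(W)$ on $W$, $S^2W$ or $\Lambda^2W$, or as $\fsl(W)\times\fsl(W)$ on $W\boxtimes W$.
\end{enumerate}
\end{cor}

{\em Proof.} In cases (c) and (d) of theorem~\ref{thm:main} we have $d=0$. The same holds for all pairs with two labels $\star$ other than $(\fsl(m|n),\st)$. In case (b) with $d\neq0$, the symmetric square of $U\boxtimes U$ has the two summands $S^2U\boxtimes S^2U$ and $\Lambda^2U\boxtimes\Lambda^2U$ of different dimensions, so it is reducible. This proves (i). For (ii), all other entries of table~\ref{tab} have $|d|\leq2$. \qed

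\medskip

The bound in (ii) is sharp, as the modules $k^{6|4}$ of $\osp(2|4)$ and $D(2,1;2)$ show.

\begin{thebibliography}{MMT}

\bibitem[Bl]{Bl} R.~Blattner, {\em Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969).

\bibitem[Ch]{Ch} S.-J.~Cheng, {\em Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995).

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, {\em Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[De]{De} P.~Deligne, {\em Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem[FK]{FK} D.~Fattori and V.~Kac, {\em Classification of finite simple Lie conformal superalgebras}, J. Algebra 258 (2002); arXiv:math-ph/0106002.

\bibitem[Fa]{Fa} J.~Faulkner, {\em On the geometry of inner ideals}, J. Algebra 26 (1973).

\bibitem[GY]{GY} D.~Grantcharov and M.~Yakimov, {\em Cominuscule parabolics of simple finite dimensional Lie superalgebras}, arXiv:1201.0199.

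\bibitem[GT]{GT} R.~Guralnick and P.~H.~Tiep, {\em Decompositions of small tensor powers and Larsen's conjecture}, Represent. Theory 9 (2005).

\bibitem[K1]{K1} V.~Kac, {\em Lie superalgebras}, Adv. Math. 26 (1977).

\bibitem[K2]{K2} V.~Kac, {\em Representations of classical Lie superalgebras}, in: Lecture Notes in Math. 676, Springer, 1978.

\bibitem[KWa]{KWa} V.~Kac and M.~Wakimoto, {\em Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).

\bibitem[Ko1]{Ko1} B.~Kostant, {\em Clifford algebra analogue of the Hopf--Koszul--Samelson theorem, the $\rho$-decomposition $C(\g)=\End V_\rho\otimes C(P)$, and the $\g$-module structure of $\bigwedge\g$}, Adv. Math. 125 (1997).

\bibitem[Ko2]{Ko2} B.~Kostant, {\em A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999).

\bibitem[KW]{KW} T.~Kr\"amer and R.~Weissauer, {\em Semisimple super Tannakian categories with a small tensor generator}, arXiv:1402.5661.

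\bibitem[LM]{LM} J.~M.~Landsberg and L.~Manivel, {\em Construction and classification of complex simple Lie algebras via projective geometry}, Selecta Math. 8 (2002).

\bibitem[LS]{LS} D.~Leites and I.~Shchepochkina, {\em The classification of simple complex Lie superalgebras of polynomial vector fields and their deformations}, arXiv:2406.16760.

\bibitem[MMT]{MMT} K.~Magaard, G.~Malle and P.~H.~Tiep, {\em Irreducibility of tensor squares, symmetric squares and alternating squares}, Pacific J. Math. 202 (2002).

\bibitem[Ma]{Ma} A.~Masuoka, {\em Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups 17 (2012).

\bibitem[Pe]{Pe} I.~Penkov, {\em Characters of typical irreducible finite-dimensional $\q(n)$-modules}, Funct. Anal. Appl. 20 (1986).

\bibitem[Se]{Se} V.~Serganova, {\em Automorphisms of simple Lie superalgebras}, Math. USSR-Izv. 24 (1985).

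\bibitem[Sg]{Sg} A.~Sergeev, {\em The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$}, Math. USSR-Sb. 51 (1985).

\bibitem[Sh]{Sh} I.~Shchepochkina, {\em Maximal subalgebras of matrix Lie superalgebras}, arXiv:hep-th/9702122.

\bibitem[Vo]{Vo} P.~Vogel, {\em Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra 215 (2011).

\end{thebibliography}

\end{document}
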